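\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\triangleright}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cD}{{\cal D}}
\newcommand{\so}{{\rm so}}
\newcommand{\psu}{{\rm psu}(2,2|4)}
\newcommand{\str}{{\rm str}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\vspace*{1cm}
\begin{center}
{\Large\bf Manifestly T-dual formulation of AdS superspace\\[2mm] and its uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\centerline{\bf Abstract}
\vspace*{0.4cm}

We classify the nondegenerate doubled superalgebras which define type II superspaces with manifest T-duality and Ramond-Ramond flux. We assume the flat torsion constraints of dimension zero and a non-zero anticommutator of the left and right supercovariant derivatives. The local Lorentz algebra may be any completely reducible subalgebra of so(10,10). The Jacobi identities then force it to be $\so(1,4)\oplus\so(5)$, and they fix the whole superalgebra in terms of a radius and one real parameter. Thus the doubles of the AdS$_5\times$S$^5$ superstring and of its $\lambda$ and $\eta$ deformations are the only solutions, up to a choice of real form. For exactly one value of the parameter there are first class dimensional reduction constraints which preserve the AdS algebra. We give constraints whose physical algebra is $\psu$. The bosonic doubled AdS algebra of Hatsuda, Kamimura and Siegel, which has left-right mixing Lorentz generators, is shown to admit neither a type II extension nor such constraints.

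\newpage

\section{Introduction and conclusions}

T-duality exchanges the momentum and the winding modes of a string, and it acts linearly once the coordinates are doubled. In the formulation of \cite{Siegel,PS} a background is specified by an affine Lie algebra of covariant derivatives. The coefficient of its Schwinger term is a nondegenerate invariant metric, so every generator has a partner. For the type II superstring the generators are the Lorentz generators $S$, the supercovariant derivatives $D,D'$, the momenta $P,P'$, and the partners $\Omega,\Omega',\Sigma$ of $D,D',S$ \cite{HKS14,HKS15}. Primes denote the right moving sector.

Hatsuda, Kamimura and Siegel \cite{HKS17} asked which algebra plays this role for an AdS space. They observed that the Ramond-Ramond (RR) flux makes the brackets between the two sectors non-zero. They proposed the bosonic algebra $\so(d,d+1)\oplus\so(d,d)$, whose local Lorentz algebra $\so(d,d)$ mixes left and right, together with dimensional reduction constraints and a physical AdS algebra. The supersymmetric case was left open.

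Several doubled descriptions of AdS$_5\times$S$^5$ are known. The current algebra of the superstring \cite{MT} was computed in the usual coordinates in \cite{HK,HKS14}. Its $\eta$ and $\lambda$ deformations \cite{DMV,HMS} are governed by the complex and the real double of the isometry algebra, as are their bosonic counterparts \cite{Vicedo,Klimcik}. The general setting is that of dressing cosets, or generalized cosets \cite{KS,DHPT,HHO}. The closest work to ours is by Butter, Hassler, Pope and Zhang \cite{BHPZ}. Starting from $G\times G$ and $G^{\mathbb C}$ with $G={\rm PSU}(2,2|4)$, they solved the $\kappa$-symmetry constraints of doubled superspace \cite{Butter} and obtained a one-parameter family in each case.

These works construct examples from a given isometry supergroup. We address the converse problem of finding all solutions, and our treatment differs in the following points:
\begin{itemize}
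\item The superalgebra is unknown at the start. No semisimplicity, ${\mathbb Z}_4$ grading or integrability is assumed.
\item The dimension of the AdS space, the internal space and the unbroken Lorentz algebra are derived. Left-right mixing Lorentz generators are allowed.
\item The classification uses no solution of the section condition. It therefore covers backgrounds which are not maximally supersymmetric in the ordinary sense, and to which the theorem of Figueroa-O'Farrill and Papadopoulos \cite{FP} does not apply. The idea of classifying backgrounds as deformations of the flat superalgebra was used for ordinary supergravity in \cite{FS}.
\end{itemize}

Nondegenerate doubled superalgebras are defined by the criteria (C1)--(C3) of section 2.2, and complete sets of constraints in section 2.3. Our main result is the following.

\begin{quote}
{\bf Main result.} {\it Let $\fd$ be a nondegenerate doubled superalgebra with $\{D,D'\}\neq0$, whose Lorentz algebra acts completely reducibly on the doubled momenta.

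{\rm (I)} $\fd$ is isomorphic to the algebra $\fd(r,\xi)$ of \eqref{quot}--\eqref{table}, for a unique radius $r>0$ and a unique $\xi\in{\mathbb R}$.

{\rm (II)} A complete set of first class dimensional reduction constraints whose physical algebra contains $\so(2,4)$ exists if and only if $\xi=1$. The only such set whose physical algebra contains $\so(2,4)\oplus\so(6)$ is \eqref{constraints}, and its physical algebra is $\psu$.}
\end{quote}

The doubles which occur in this family are known from the works above, up to a change of real form. What is new is that there are no others. The result rests on the following observations.

\begin{itemize}
\item {\bf Supersymmetry forbids left-right mixing Lorentz generators}

A rotation which preserves the flat brackets of $D$ and $D'$ preserves each sector. Hence the generators $S_{ab'}$ of \cite{HKS17} cannot occur in a type II doubled superalgebra.

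\item {\bf The RR flux splits ten dimensions as $5+5$}

The anticommutator $\{D,D'\}$ is determined by a vector-spinor torsion $t_m$ and its right moving counterpart. The Jacobi identity makes $t_m$ $\gamma$-traceless. If the Lorentz algebra preserves a splitting $10=d+(10-d)$, then $t_m=\pm\gamma_mM$ on the two factors, and
\begin{equation}
\gamma^mt_m=(2d-10)M=0 .
\end{equation}
This leads to $d=5$ and to the Lorentz algebra $\so(1,4)\oplus\so(5)$.

\item {\bf One $4\times4$ matrix determines the superalgebra}

The fermionic generators form four copies of one spinor representation. The left and right momenta act on these copies by matrices $A$ and $A'$. Both $AA'$ and $A^2+A'^2$ are numbers, and they give the two parameters $r$ and $\xi$.

\item {\bf A physical AdS algebra requires a non-semisimple double}

When the bosonic doubled algebra is semisimple, the symmetry which survives a complete dimensional reduction is solvable. This is the main step in selecting $\xi=1$. It also applies to $\so(d,d+1)\oplus\so(d,d)$.
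\end{itemize}

The paper is arranged as follows. In section 2 we define the doubled superalgebras and their dimensional reduction. In section 3 we derive the consequences of the flat brackets. In section 4 we turn on the RR flux and determine the Lorentz algebra. In section 5 we construct $\fd(r,\xi)$, prove (I) and (II), and compare with \cite{HK,HKS17}.

\section{Manifestly T-dual formulation}

\subsection{Procedure and notations}

We follow the procedure of \cite{HKS14,HKS17}:
\begin{enumerate}
\item Choose a doubled Lie superalgebra with a nondegenerate invariant metric.
\item Realize its affine extension twice on the group manifold, by covariant derivatives and by symmetry generators.
\item Impose local Lorentz constraints on the covariant derivatives, and dimensional reduction constraints on the symmetry generators.
\end{enumerate}

All Lie superalgebras in the first step are real and finite dimensional, with real structure constants. For bosonic $X$ we write $XY=[X,Y]$ for the adjoint action. The metric is graded symmetric and satisfies $\la[X,Y\},Z\ra=\la X,[Y,Z\}\ra$. In particular
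\begin{equation}
\la\{\psi,\chi\},X\ra=-\la\psi,X\chi\ra
\label{inv}
\end{equation}
for fermionic $\psi,\chi$. A subspace is called null if the metric vanishes on it.

Vector indices are $m,n=0,\dots,9$, and $\eta_{mn}$ is mostly plus. The real symmetric $16\times16$ matrices $(\gamma_m)_{\alpha\beta}$ and $(\gamma_m)^{\alpha\beta}$ obey
\begin{equation}
\gamma_m\gamma_n+\gamma_n\gamma_m=2\eta_{mn},\qquad
(\gamma^m)_{(\alpha\beta}(\gamma_m)_{\gamma)\delta}=0 .
\label{fierz}
\end{equation}
A fermionic generator $u=u^\alpha D_\alpha$ is identified with the commuting spinor $u^\alpha$.

\subsection{Nondegenerate doubled superalgebra}

A nondegenerate doubled superalgebra is a Lie superalgebra $\fd=\fd_\ev\oplus\fd_\od$ with an even nondegenerate invariant metric, together with data obeying the following criteria.
\begin{itemize}
\item[(C1)] The Lorentz generators $S$ span a null subalgebra $\fh\subset\fd_\ev$. Let $\fh^\perp$ be its orthogonal space in $\fd_\ev$. Then $\fh^\perp/\fh=V\oplus V'$ has a basis $P_m,P'_m$ with
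\begin{equation}
\la P_m,P_n\ra=\eta_{mn},\qquad \la P'_m,P'_n\ra=-\eta_{mn},\qquad \la P_m,P'_n\ra=0 .
\end{equation}
The action of $\fh$ on $V\oplus V'$ is faithful, so that $\fh\subset\so(10,10)$.
\item[(C2)] $\fd_\od$ has dimension 64. It contains a 32-dimensional $\fh$-invariant null subspace $\cD\oplus\cD'$ with basis $D_\alpha,D'_\alpha$.
\item[(C3)] Modulo $\fh$ these generators have the flat brackets
\begin{equation}
\{D_\alpha,D_\beta\}\equiv\gamma^m_{\alpha\beta}P_m,\qquad
\{D'_\alpha,D'_\beta\}\equiv\gamma^m_{\alpha\beta}P'_m,\qquad
\{D_\alpha,D'_\beta\}\equiv0 .
\label{flat}
\end{equation}
\end{itemize}
The remaining generators are the partners $\Omega,\Omega',\Sigma$, and nothing further is assumed about their brackets. We use the symbols $P_m,P'_m$ also for representatives in $\fh^\perp$. Isomorphisms are required to preserve the metric, $\fh$, $\cD$ and $\cD'$.

Equation \eqref{flat} is the dimension zero torsion constraint required by $\kappa$-symmetry \cite{HKS14,Butter}. The relative chirality of the two sectors and the sign of $\{D',D'\}$ can be changed by an O(1,9) transformation of $P'_m$. The definition therefore covers types IIA, IIB and their timelike T-duals.

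Following \cite{HKS17}, the RR flux is represented by a non-zero Lorentz term in $\{D,D'\}$. From section 4 on we assume:
\begin{itemize}
\item[(R1)] $\{\cD,\cD'\}\neq0$.
\item[(R2)] $V\oplus V'$ is a completely reducible representation of $\fh$.
\end{itemize}
Condition (R2) holds for every semisimple $\fh$. It also holds for $\so(1,d-1)$ plus any algebra of rotations of the internal directions, which is the situation for an AdS$_d$ vacuum.

\subsection{Affine Lie algebras and dimensional reduction}

Let $\nabla_I$ and $\tilde\nabla_I$ be the particle covariant derivatives and symmetry generators on the group of $\fd$. Let $J_1^I$ and $\tilde J_1^I$ be the $\sigma$ components of the left- and right-invariant currents. The string operators are \cite{HKS15,HKS17}
\begin{equation}
\dd_I=\nabla_I+\tfrac12J_1^K(\eta_{KI}+B_{KI}),\qquad
\tilde\dd_I=\tilde\nabla_I+\tfrac12\tilde J_1^K(-\eta_{KI}+\tilde B_{KI}) .
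\label{currents}
\end{equation}
Here $\eta_{IJ}$ is the metric of $\fd$, and $B,\tilde B$ are the components in the two frames of a local potential for the invariant three form. For $X,Y\in\fd$ they satisfy
\begin{equation}
\begin{aligned}
{}[\dd_X(1),\dd_Y(2)\}&=-i\dd_{[X,Y\}}\,\delta(2-1)-i\la X,Y\ra\,\partial_\sigma\delta(2-1),\\
[\tilde\dd_X(1),\tilde\dd_Y(2)\}&=i\tilde\dd_{[X,Y\}}\,\delta(2-1)+i\la X,Y\ra\,\partial_\sigma\delta(2-1),\\
[\dd_X(1),\tilde\dd_Y(2)\}&=0,
\end{aligned}
\label{affine}
\end{equation}
where $\delta(2-1)=\delta(\sigma_2-\sigma_1)$. As in \cite{HKS17} these brackets are classical.

The local Lorentz constraints $\dd_X=0$, $X\in\fh$, are first class by (C1). Dimensional reduction constraints have the form
\begin{equation}
\tilde\dd_X(\sigma)=0,\qquad X\in\fl ,
\end{equation}
for a graded subspace $\fl\subset\fd$. By \eqref{affine} they are first class exactly when $\fl$ is a null subalgebra. The dimension of $\fd$ is $(2\dim\fh+20\,|\,64)$. To be left with $(10|32)$ coordinates we need $\dim\fl=\frac12\dim\fd$, that is $\fl=\fl^\perp$. We call such a set of constraints complete. It corresponds to the maximally isotropic subalgebra of \cite{KS}.

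The zero mode $\int\tilde\dd_X$ commutes with all covariant derivatives. It preserves the constraints exactly when $[X,\fl\}\subset\fl$. The physical algebra is thus
\begin{equation}
\fn(\fl)/\fl,\qquad \fn(\fl)=\{X\in\fd\ :\ [X,\fl\}\subset\fl\} .
\label{phys}
\end{equation}

\section{Flat superspace and the Lorentz generators}

Flat superspace is described by two commuting copies of the nondegenerate super-Poincar\'e algebra \cite{HKS14}. Apart from the Lorentz transformations, the non-zero brackets of one copy are schematically
\begin{equation}
\{D,D\}=P,\qquad [D,P]=\Omega,\qquad \{D,\Omega\}=[P,P]=\Sigma .
\label{poincare}
\end{equation}
It obeys (C1)--(C3) with $\fh=\so(V)\oplus\so(V')$. We show that in any nondegenerate doubled superalgebra $\fh$ lies inside this flat Lorentz algebra. Conditions (R1) and (R2) are not needed here.

Take $X\in\fh$, $u\in\cD$ and $u'\in\cD'$, and denote projections by subscripts. Applying $X$ to $\{u,u'\}\equiv0$ gives
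\begin{equation}
\{(Xu)_{\cD'},u'\}+\{u,(Xu')_{\cD}\}\equiv0 \pmod{\fh}.
\end{equation}
The first term lies in $V'$ and the second in $V$, so each vanishes for all $u,u'$. The $\gamma$ matrices are invertible, hence $(Xu)_{\cD'}=(Xu')_{\cD}=0$. Thus $X$ preserves $\cD$ and $\cD'$. By \eqref{flat} it also preserves $V$ and $V'$:
\begin{equation}
\fh\subset\so(V)\oplus\so(V') .
\label{nomix}
\end{equation}

The action on $\cD$ is the spinor representation,
\begin{equation}
Xu=-\tfrac14X_{mn}\gamma^{mn}u,\qquad X_{mn}=\la XP_m,P_n\ra .
\label{spin}
\end{equation}
Indeed, both sides induce the same transformation of $u\gamma_mu$. Their difference $Y$ therefore obeys $Y^T\gamma_m+\gamma_mY=0$. It follows that $Y$ commutes with every $\gamma_{mn}$, so it is a multiple of the identity, and the same equation gives $Y=0$. The same argument applies to $\cD'$.

\section{Curved backgrounds with the RR flux}

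\subsection{Torsion and Jacobi identities}

Take $u'\in\cD'$. By \eqref{inv} and \eqref{flat}, $P_mu'$ is orthogonal to $\cD\oplus\cD'$. This space is its own orthogonal space in $\fd_\od$, so $P_mu'\in\cD\oplus\cD'$. We define the dimension one torsion
\begin{equation}
t_m:\cD'\to\cD,\qquad t_mu'=(P_mu')_{\cD} .
\end{equation}
Since $\fh$ preserves $\cD$ and $\cD'$, it is independent of the representative of $P_m$, and it is an $\fh$-invariant tensor. Exchanging the sectors defines $t'_m:\cD\to\cD'$. We need two Jacobi identities.

\begin{itemize}
\item {\bf The anticommutator of $D$ and $D'$}

The element $\{u,u'\}\in\fh$ acts on $V$ by a matrix $R(u,u')_{mn}$. Invariance of the metric gives
\begin{equation}
R(u,u')_{mn}=\la\{u,u'\},[P_m,P_n]\ra=-\la u,P_mP_nu'-P_nP_mu'\ra .
\end{equation}
For $\chi\in\cD\oplus\cD'$ we have $-\la u,P_m\chi\ra=u\gamma_m\chi_{\cD}$, by \eqref{inv} and \eqref{flat}. Hence
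\begin{equation}
R(u,u')_{mn}=u(\gamma_mt_n-\gamma_nt_m)u' .
\label{R}
\end{equation}
The action on $V'$ is determined in the same way by $t'$.

\item {\bf The $\gamma$-trace condition}

Consider the $\cD$ component of $[\{u,u\},u']+2[\{u,u'\},u]=0$. The Lorentz term in $\{u,u\}$ does not contribute, because it maps $u'$ into $\cD'$. With $v_m=t_mu'$, equations \eqref{spin} and \eqref{R} give
\begin{equation}
(u\gamma^mu)\,v_m-(u\gamma_mv_n)\,\gamma^{mn}u=0 .
\label{DDD}
\end{equation}
This is polynomial in $u$, so it holds for complex $u$. Let $u$ be a pure spinor, $u\gamma^mu=0$. Then \eqref{fierz} implies $(u\gamma_mv)\gamma^mu=0$ for every $v$. Using $\gamma^{mn}=\eta^{mn}-\gamma^n\gamma^m$, equation \eqref{DDD} becomes $(u\gamma^mv_m)\,u=0$. Pure spinors span the spinor space, so
\begin{equation}
\gamma^mt_m=0 .
\label{trace}
\end{equation}
The same $\gamma$-traceless representation occurs among the local symmetries and connections of \cite{Butter}.
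\end{itemize}

Since $\fh$ acts faithfully, (R1) and \eqref{R} show that $t$ or $t'$ is non-zero. Our assumptions are symmetric under exchanging the sectors and reversing the sign of the metric, so we may take $t\neq0$. Equation \eqref{Ae} will show that $t'$ is then non-zero too, so the exchange is in fact never needed.

\subsection{Spontaneous symmetry breaking by the RR flux}

We determine $\fh$ in four steps. We use the theorem of Di Scala and Olmos \cite{DO}: a subalgebra of $\so(1,n)$ which acts irreducibly on ${\mathbb R}^{1,n}$ is the whole of $\so(1,n)$.

\begin{enumerate}
\item {\bf Every proper non-zero invariant subspace of $V$ has dimension five.}

Suppose that $V=V_1\oplus V_2$ is an $\fh$-invariant orthogonal splitting with $0<d=\dim V_1<10$. Choose orthonormal bases labelled by $a$ and $\bar a$. The mixed components of \eqref{R} must vanish, so $\gamma_at_{\bar a}=\gamma_{\bar a}t_a$. Multiplying by $\gamma_{\bar a}^{-1}\gamma_a^{-1}$ gives
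\begin{equation}
\gamma_{\bar a}^{-1}t_{\bar a}=-\gamma_a^{-1}t_a\qquad\text{(no sums)}
\end{equation}
for every pair $a,\bar a$. Hence there is a single map $M:\cD'\to\cD^*$ with
\begin{equation}
t_a=\gamma_aM,\qquad t_{\bar a}=-\gamma_{\bar a}M .
\label{tM}
\end{equation}
It is non-zero, and it is $\fh$-invariant because $M=\frac1d\gamma^at_a$. Now \eqref{trace} reads $(2d-10)M=0$, so $d=5$.

Suppose next that $V$ contains an invariant null line $\ell$. By (R2), $\ell^\perp$ has an invariant complement $\ell'$. Then $\ell\oplus\ell'$ is an invariant nondegenerate plane, which contradicts $d=5$. So there is no invariant null line. For an invariant subspace $W$, the intersection $W\cap W^\perp$ is either zero or such a line. Therefore $W$ is nondegenerate, and the claim follows.

\item {\bf $V$ is reducible.}

Otherwise $\fh$ acts on $V$ as the whole of $\so(1,9)$. By \eqref{trace}, $t$ is an invariant map from $\cD'$ to the $\gamma$-traceless vector-spinors, which form an irreducible representation of dimension 144. Its image has dimension at most 16, so $t=0$, a contradiction.

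Thus $V=V_1\oplus V_2$ with both summands irreducible. We take $V_1$ to be Lorentzian, with $a=0,\dots,4$, and $V_2$ to be Euclidean, with $\bar a=5,\dots,9$.

\item {\bf $M$ is invertible.}

The image of $\fh$ in $\so(V)$ is reductive by (R2), and it projects onto $\so(V_1)$ by \cite{DO}. It therefore has an ideal $\so(1,4)$ mapping onto $\so(V_1)$. This ideal is simple and noncompact, so it acts trivially on $V_2$. Hence the image is $\so(V_1)\oplus\mathfrak k$, where $\mathfrak k\subset\so(V_2)$ is irreducible on $V_2$.

The complexified spinor space is ${\mathbb C}^4\otimes{\mathbb C}^4$, and $\so(V_1)$ is irreducible on the first factor. The endomorphisms of the second factor form the complexification of ${\mathbb R}\oplus V_2\oplus\Lambda^2V_2$. The algebra $\mathfrak k$ fixes no non-zero vector. It fixes no non-zero two-form either, since the kernel of that form would be an invariant subspace of dimension one or three. As $\mathfrak k$ acts unitarily, it is irreducible on the second factor.

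So $\cD^*$ is irreducible under $\fh$. The non-zero invariant map $M$ is then onto, and hence invertible.

\item {\bf The Lorentz algebra is $\so(1,4)\oplus\so(5)$.}

Equations \eqref{R} and \eqref{tM} give
\begin{equation}
R(u,u')_{ab}=2u\gamma_{ab}Mu',\qquad R(u,u')_{\bar a\bar b}=-2u\gamma_{\bar a\bar b}Mu' .
\end{equation}
The spinors $u$ and $Mu'$ are arbitrary, and the matrices $\gamma_{ab},\gamma_{\bar a\bar b}$ are linearly independent. These rotations therefore span $\so(V_1)\oplus\so(V_2)$.

If $X\in\fh$ acts trivially on $V$, it acts trivially on $\cD$ by \eqref{spin}. It then acts trivially on $\cD'$ because $M$ is invertible, and on $V'$ by \eqref{flat}. So $X=0$, and
\begin{equation}
\fh=\so(1,4)\oplus\so(5) .
\label{h}
\end{equation}
\end{enumerate}

The representation content of $\fd$ is now fixed. Let $\Delta=(\mathbf4,\mathbf4)$ be the real 16-dimensional spinor of $\fh$. It is self-dual, so $\cD\cong\cD'\cong\Delta$. By \eqref{flat}, $V'$ is a ten-dimensional quotient of
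\begin{equation}
{\rm Sym}^2\Delta=(\mathbf1,\mathbf1)+(\mathbf5,\mathbf1)+(\mathbf1,\mathbf5)+(\mathbf5,\mathbf5)+(\mathbf{10},\mathbf{10}) .
\end{equation}
Hence $V'=(\mathbf5,\mathbf1)+(\mathbf1,\mathbf5)$, and the signature of $V'$ fixes the sign of the metric on each summand. The algebra $\fh$ is semisimple, and the partners transform in the dual representations. Therefore
\begin{equation}
\fd_\ev=2\times\big[(\mathbf{10},\mathbf1)+(\mathbf1,\mathbf{10})+(\mathbf5,\mathbf1)+(\mathbf1,\mathbf5)\big],\qquad
\fd_\od=4\times\Delta .
\label{content}
\end{equation}

\section{AdS superspace}

\subsection{Nondegenerate doubled super-AdS algebra}

\subsubsection{Construction}

The superalgebra $\fg=\psu$ has a ${\mathbb Z}_4$ grading \cite{MT,BBHZZ} with generators
\begin{equation}
s_i\in\fg_0=\so(1,4)\oplus\so(5),\qquad q_\alpha\in\fg_1,\qquad p_m\in\fg_2,\qquad \bar q_\alpha\in\fg_3 .
\end{equation}
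The supertrace is nondegenerate and pairs $\fg_k$ with $\fg_{-k}$. We normalize the generators by $\str(p_mp_n)=\eta_{mn}$ and $\{q_\alpha,q_\beta\}=\{\bar q_\alpha,\bar q_\beta\}=\gamma^m_{\alpha\beta}p_m$. The bracket $\{q,\bar q\}\subset\fg_0$ is non-zero.

We use the twisted loop algebra $\hat\fg=\bigoplus_{k\in\mathbb Z}\fg_{k\,{\rm mod}\,4}\,z^k$. Its relation to the left and right covariant derivatives on AdS$_5\times$S$^5$ was studied by Mikhailov \cite{Mikhailov}. We define
\begin{equation}
\fd(r,\xi)=\hat\fg\big/(z^4-2\xi+z^{-4})\,\hat\fg .
\label{quot}
\end{equation}
Moving $\xi$ away from 1 splits a double root, just as the deformations of \cite{DMV,Vicedo} split a double pole of the twist function.

Modulo $z^4-2\xi+z^{-4}$, the Laurent polynomials in $z^4$ form a two-dimensional space. Let $\varphi$ be the linear form on it with $\varphi(1)=0$ and $\varphi(z^4)=1$, so that $\varphi(z^{-4})=-1$. The metric is
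\begin{equation}
\la Xz^k,Yz^l\ra=r^2\,\str(XY)\,\varphi(z^{k+l})
\label{metric}
\end{equation}
when $k+l$ is a multiple of four, and zero otherwise. It is invariant because the supertrace is. A basis is
\begin{equation}
\begin{gathered}
S=s,\qquad \Sigma=r^{-2}(z^4-\xi)\,s,\\
D=r^{-1/2}z\,q,\qquad P=r^{-1}z^2p,\qquad \Omega=r^{-3/2}z^3\bar q,\\
D'=r^{-1/2}z^{-1}\bar q,\qquad P'=r^{-1}z^{-2}p,\qquad \Omega'=r^{-3/2}z^{-3}q .
\end{gathered}
\label{basis}
\end{equation}
The pairings $\la S,\Sigma\ra$, $\la D,\Omega\ra$, $\la P,P\ra$ equal the supertrace, and $\la D',\Omega'\ra$, $\la P',P'\ra$ equal minus the supertrace. The others vanish, so the metric is nondegenerate.

The generator $S$ acts by Lorentz transformations. With the structure constants of $\fg$ suppressed, the other brackets are
\begin{equation}
\renewcommand{\arraystretch}{1.9}
\begin{array}{ll}
\text{Left:}&\{D,D\}=P,\quad [D,P]=\Omega,\quad \{D,\Omega\}=[P,P]=\Sigma+\dfrac{\xi}{r^2}S,\\
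&[P,\Omega]=\dfrac{2\xi}{r^2}D-\dfrac1r\Omega',\quad \{\Omega,\Omega\}=\dfrac1{r^2}(2\xi P-P'),\\
\text{Mixed:}&\{D,D'\}=\dfrac1rS,\quad [P,P']=\dfrac1{r^2}S,\quad \{\Omega,\Omega'\}=\dfrac1{r^3}S,\\
&[P,D']=\dfrac1rD,\quad \{\Omega,D'\}=\dfrac1rP,\quad [\Omega,P']=\dfrac1{r^2}D,\\
\text{Partner:}&[\Sigma,D]=\dfrac{\xi}{r^2}D-\dfrac1r\Omega',\quad [\Sigma,P]=\dfrac1{r^2}(\xi P-P'),\\
&[\Sigma,\Omega]=\dfrac{\xi}{r^2}\Omega-\dfrac1{r^3}D',\quad [\Sigma,\Sigma]=\dfrac{\xi^2-1}{r^4}S .
\end{array}
\label{table}
\end{equation}
The rest follow by exchanging primed and unprimed generators and sending $\Sigma\to-\Sigma$. The Jacobi identities hold because \eqref{quot} is the quotient of a Lie superalgebra by an ideal. Conditions (C1)--(C3), (R1) and (R2) can be read off. For $r\to\infty$ one obtains the flat brackets \eqref{poincare}, with the Lorentz algebra restricted to \eqref{h}.

Evaluating $z^4$ at the roots of $z^4+z^{-4}=2\xi$ identifies the superalgebra:
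\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
\xi<-1&\xi=-1&|\xi|<1&\xi=1&\xi>1\\\hline
\fg^-\oplus\fg^-&\fg^-\oplus\epsilon\,\fg^-&\fg\otimes{\mathbb C}&\fg\oplus\epsilon\,\fg&\fg\oplus\fg\\\hline
\end{array}
\label{forms}
\end{equation}
Here $\epsilon^2=0$, and $\fg^-$ is the real form obtained at $z^4=-1$. Its bosonic part is $\fg_0\oplus i\fg_2=\so(1,5)\oplus\so(1,5)$. The algebras for $\xi>1$ and $|\xi|<1$ are the doubles used in \cite{BHPZ} for the $\lambda$ and $\eta$ deformations.

\subsubsection{Uniqueness}

Let $\fd$ be any algebra which obeys (C1)--(C3), (R1) and (R2), so that section 4 applies. We translate its brackets into relations on a multiplicity space, as is done for root graded Lie algebras \cite{BZ}.

The matrix $C=\gamma_{01234}$ defines an invariant symmetric form $(u,v)=uCv$ on $\Delta$. The matrices $\Gamma_m=C^{-1}\gamma_m$ are symmetric for this form and satisfy
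\begin{equation}
\{\Gamma_a,\Gamma_b\}=-2\eta_{ab},\qquad
\{\Gamma_{\bar a},\Gamma_{\bar b}\}=2\delta_{\bar a\bar b},\qquad
[\Gamma_a,\Gamma_{\bar b}]=0 .
\label{Gamma}
\end{equation}
They span the only copies of $(\mathbf5,\mathbf1)$ and $(\mathbf1,\mathbf5)$ in ${\rm End}\,\Delta=(\mathbf1+\mathbf5+\mathbf{10})\otimes(\mathbf1+\mathbf5+\mathbf{10})$.

\begin{enumerate}
\item {\bf Normalization.}

By \eqref{content} we can write $\fd_\od=\Delta\otimes U$ with $\dim U=4$, and
\begin{equation}
\la u\otimes x,v\otimes y\ra=(u,v)\,\omega(x,y)
\end{equation}
for a symplectic form $\omega$. We have $\cD=\Delta\otimes e$ and $\cD'=\Delta\otimes e'$, where $e,e'$ span a plane $E$ with $E^\perp=E$.

Choose representatives $P_m,P'_m$ which transform in the same way as vectors of $\fh$. Covariance gives
\begin{equation}
\{u\otimes e',v\otimes e'\}\equiv\alpha_1(u\gamma^av)P'_a+\alpha_2(u\gamma^{\bar a}v)P'_{\bar a},
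\qquad \alpha_1\alpha_2\neq0 .
\end{equation}
For $u=v$ this vector is null by \eqref{flat} and \eqref{fierz}. The vector $u\gamma^mu$ is null too, and its $V_2$ part is not identically zero. Hence $\alpha_1^2=\alpha_2^2$. By rescaling $e'$ and choosing the signs of $P'_a$ and $P'_{\bar a}$ we set $\alpha_1=\alpha_2=1$.

The momenta act on $\fd_\od$ as
\begin{equation}
P_a=\Gamma_a\otimes A_1,\quad P_{\bar a}=\Gamma_{\bar a}\otimes A_2,\quad
P'_a=\Gamma_a\otimes A'_1,\quad P'_{\bar a}=\Gamma_{\bar a}\otimes A'_2 .
\label{PA}
\end{equation}
Each of the four matrices obeys $\omega(Ax,y)=-\omega(x,Ay)$. By \eqref{inv}, the flat brackets \eqref{flat} imply for $k=1,2$
\begin{equation}
\omega(e,A_ke)=-1,\qquad \omega(e',A'_ke')=1,\qquad A_ke'\in E,\qquad A'_ke\in E .
\label{dim0}
\end{equation}
In particular $A_ke$ and $A'_ke'$ do not lie in $E$.

\item {\bf The bosonic brackets.}

By \eqref{content}, $\fd_\ev$ contains no $(\mathbf5,\mathbf5)$, no singlet and no symmetric traceless tensor. So momenta of different five-dimensional blocks commute, and within a block $[P_m,P'_n]$ is antisymmetric in $m,n$. With \eqref{Gamma} this means that $A_1,A_2,A'_1,A'_2$ all commute. For $m\neq n$ in the block $k$, the action on $\fd_\od$ is then
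\begin{equation}
\begin{aligned}
{}[P_m,P'_n]&=2\,\Gamma_m\Gamma_n\otimes A_kA'_k,\\
[P_m,P_n]+[P'_m,P'_n]&=2\,\Gamma_m\Gamma_n\otimes(A_k^2+A_k'^2).
\end{aligned}
\label{PP}
\end{equation}
For $X\in\fh$ we have
\begin{equation}
\la X,[P_m,P'_n]\ra=0,\qquad \la X,[P_m,P_n]\ra=X_{mn}=-\la X,[P'_m,P'_n]\ra .
\end{equation}
Both elements in \eqref{PP} thus lie in $\fh^\perp$. They transform in the adjoint representation, so they lie in $\fh$, which acts trivially on $U$. Therefore
\begin{equation}
A_kA'_k\ \text{ and }\ A_k^2+A_k'^2\ \text{ are multiples of the identity.}
\label{scalar}
\end{equation}

\item {\bf The action on $D$ and $D'$.}

Write $A_ke'=a_ke+b_ke'$ and $A'_ke=c_ke+d_ke'$. Then $t_a=a_1\Gamma_a$ and $t_{\bar a}=a_2\Gamma_{\bar a}$. Equation \eqref{trace} becomes $5(a_2-a_1)C=0$, so $a_1=a_2=\mu\neq0$. We choose the sign of $e'$ so that $\mu>0$.

By \eqref{scalar} the two vectors
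\begin{equation}
A_kA'_ke=c_kA_ke+d_kA_ke',\qquad A'_kA_ke'=\mu A'_ke+b_kA'_ke'
\end{equation}
lie in $E$. With \eqref{dim0} this forces $c_k=b_k=0$. The second statement in \eqref{scalar} gives
\begin{equation}
0=\omega\big(e,(A_k^2+A_k'^2)e'\big)=\mu\,\omega(e,A_ke)-\omega(A'_ke,A'_ke')=-\mu-d_k .
\end{equation}
Hence
\begin{equation}
A_ke'=\mu e,\qquad A'_ke=-\mu e',\qquad A'_k=-\mu^2A_k^{-1} .
\label{Ae}
\end{equation}

\item {\bf The space $U$.}

The vectors $e,\,e',\,A_1e,\,A'_1e'$ form a basis of $U$, as one sees by pairing them with $E$. By \eqref{Ae} each of them is proportional to a positive, zero or negative power of $A_1$ applied to $e'$. The matrix $A_2-A_1$ commutes with $A_1$ and annihilates $e'$, so it vanishes.

We drop the label $k$ and define the real number $\xi$ by
\begin{equation}
AA'=-\mu^2,\qquad A^2+A'^2=-2\xi\mu^2 .
\label{invariants}
\end{equation}
Then $U$ has the basis $A^{-2}e,\,A^{-1}e,\,e,\,Ae$, and
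\begin{equation}
A^4+2\xi\mu^2A^2+\mu^4=0,\qquad e'=\mu A^{-1}e .
\label{quartic}
\end{equation}
For $j=-2,-1,0,1$ the numbers $\omega(e,A^je)$ are $0,0,0,-1$. Together with \eqref{quartic} they determine all the values $\omega(A^ie,A^je)=(-1)^i\omega(e,A^{i+j}e)$. So $(U,\omega,A,e,e')$ is fixed by $\mu$ and $\xi$.

\item {\bf Reconstruction of $\fd$.}

The momenta and their commutators act on $\fd_\od$ by combinations of
\begin{equation}
\Gamma_m\otimes A,\qquad \Gamma_m\otimes A^{-1},\qquad
\Gamma_m\Gamma_n\otimes1,\qquad \Gamma_m\Gamma_n\otimes A^2 ,
\end{equation}
where $m<n$ lie in the same block, and all of these operators occur. They are $10+10+20+20=60$ linearly independent operators, and $\dim\fd_\ev=60$. So $\fd_\ev$ acts faithfully and is identified with their span. This fixes every bracket which involves a bosonic generator.

The metric on the momenta is given by (C1), and they are orthogonal to the adjoint representations in \eqref{content}. The latter are spanned by commutators $[Y,Z]$ of momenta, so their metric follows from $\la[Y,Z],X\ra=\la Y,[Z,X]\ra$. Finally \eqref{inv} fixes the anticommutators. Thus $\fd$ is determined up to isomorphism by $\mu$ and $\xi$. By \eqref{invariants} both numbers are invariants, since the remaining choice of orientation, $C\to-C$, reverses $A$ and $A'$ together.
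\end{enumerate}

It remains to evaluate these invariants for \eqref{quot}. In $\fg$ the generator $p_a$ acts on $\fg_1\oplus\fg_3=\Delta\otimes{\mathbb R}^2$ as $\Gamma_a\otimes K$. The matrix $K$ is off-diagonal, so $K^2$ is a number. This number is negative, because $p_0$ is a compact generator of $\so(2,4)$ and $\Gamma_0^2=1$. We write $K^2=-\mu_0^2$ with $\mu_0>0$. In $\fd(r,\xi)$ we have $A=Kz^2/r$ and $A'=Kz^{-2}/r$, so its invariants are $\mu=\mu_0/r$ and $\xi$. Every pair with $\mu>0$ occurs exactly once. This proves part (I) of the main result.

\subsection{Affine super-AdS algebras}

The affine algebras are obtained by inserting \eqref{metric} and \eqref{table} in \eqref{affine}. We denote covariant derivatives by the same letters as the generators, and the structure constants of $\fg$ by $f$. With $\delta=\delta(2-1)$, the supercovariant derivatives and the momenta satisfy
\begin{equation}
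\begin{aligned}
\{D_\alpha(1),D_\beta(2)\}&=-i\gamma^m_{\alpha\beta}P_m\,\delta,\qquad
\{D'_\alpha(1),D'_\beta(2)\}=-i\gamma^m_{\alpha\beta}P'_m\,\delta,\\
\{D_\alpha(1),D'_\beta(2)\}&=-\frac ir f_{\alpha\beta}{}^jS_j\,\delta,\qquad
[P_m(1),P'_n(2)]=-\frac i{r^2}f_{mn}{}^jS_j\,\delta,\\
[P_m(1),P_n(2)]&=-if_{mn}{}^j\Big(\frac{\xi}{r^2}S_j+\Sigma_j\Big)\delta-i\eta_{mn}\partial_\sigma\delta,\\
[P'_m(1),P'_n(2)]&=-if_{mn}{}^j\Big(\frac{\xi}{r^2}S_j-\Sigma_j\Big)\delta+i\eta_{mn}\partial_\sigma\delta .
\end{aligned}
\end{equation}
The symmetry generators obey the same relations with the opposite overall sign. The left and right momenta do not commute, as anticipated in \cite{HKS17}. Their commutator is the Lorentz generator common to both sectors, so no new generator is needed.

\subsection{Auxiliary dimensions and physical dimensions}

\subsubsection{Dimensional reduction constraints}

We first show the following general fact.
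\begin{quote}\it
Let a semisimple Lie algebra carry a nondegenerate invariant metric, and let $\fl=\fl^\perp$ be a subalgebra. Then $\fn(\fl)/\fl$ is solvable.
\end{quote}
We may complexify. Put $\fn=\fn(\fl)$, and let $\fr$ be its radical. The ideal $[\fn,\fr]$ acts as zero in every finite dimensional irreducible representation of $\fn$ \cite{Bourbaki}. It is therefore orthogonal to $\fn$ for the trace form of any finite dimensional representation. Our metric is a linear combination of the Killing forms of the simple ideals, which are such trace forms. Hence
\begin{equation}
\la\fn,[\fn,\fr]\ra=0 .
\end{equation}
Suppose that $\fn/\fl$ is not solvable. Then $\fn$ has an ideal $I\supset\fl$ with simple quotient. By the Levi decomposition $\fn=\fs\oplus I$, where $\fs$ is one simple ideal of a Levi subalgebra, and $I$ is the sum of the other simple ideals and $\fr$. So $[\fs,I]\subset[\fn,\fr]$, and
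\begin{equation}
\la\fs,I\ra=\la[\fs,\fs],I\ra=\la\fs,[\fs,I]\ra=0 .
\end{equation}
This gives $\fs\subset I^\perp\subset\fl^\perp=\fl\subset I$, a contradiction.

Now let $\fl$ be a complete set of constraints for $\fd(r,\xi)$. Its bosonic part $\fl_\ev$ is its own orthogonal space in $\fd_\ev$. The bosonic part of the physical algebra \eqref{phys} embeds in $\fn(\fl_\ev)/\fl_\ev$, with the normalizer taken in $\fd_\ev$. We go through the cases of \eqref{forms}.
\begin{itemize}
\item For $\xi\neq\pm1$ the algebra $\fd_\ev$ is semisimple, so the bosonic physical algebra is solvable.
\item For $\xi=-1$ the Levi subalgebra of $\fd_\ev$ is $\so(1,5)\oplus\so(1,5)$. A physical $\so(2,4)$ would lift to $\fd_\ev$, and would then embed in $\so(1,5)$. This is impossible, since the two have the same dimension and are not isomorphic.
\item For $\xi=1$ the identification with $\fg\oplus\epsilon\,\fg$ is $z=1+\epsilon/4$. The metric \eqref{metric} is $r^2$ times the coefficient of $\epsilon$ in the supertrace. So $\fl=\epsilon\,\fg$ is a null abelian ideal of half the dimension.
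\end{itemize}
In the basis \eqref{basis}, the complete set of first class constraints for $\xi=1$ is
\begin{equation}
\tilde P_m-\tilde P'_m=0,\qquad
\tilde\Omega-\frac1r\tilde D'=0,\qquad
\tilde\Omega'-\frac1r\tilde D=0,\qquad
\tilde\Sigma=0 .
\label{constraints}
\end{equation}
For $r\to\infty$ they become the flat constraints $\tilde P-\tilde P'=\tilde\Omega=\tilde\Omega'=\tilde\Sigma=0$.

\subsubsection{Physical super-AdS algebra}

Since $\epsilon\,\fg$ is an ideal, every zero mode preserves \eqref{constraints}. The physical algebra is
\begin{equation}
\fd(r,1)/\epsilon\,\fg=\psu .
\end{equation}
It is generated by
\begin{equation}
{\cal S}=\int\tilde S,\qquad {\cal Q}=\int\tilde D,\qquad {\cal Q}'=\int\tilde D',\qquad
{\cal P}=\frac12\int(\tilde P+\tilde P') .
\end{equation}
For example, $[{\cal P}_m,{\cal P}_n]=\frac{i}{r^2}f_{mn}{}^j{\cal S}_j$. No gauge has been fixed, so all the doubled coordinates are kept.

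To see that the constraints are unique, let $\fl$ be a complete set for $\xi=1$ whose physical algebra contains $\so(2,4)\oplus\so(6)$. By the Levi decomposition this algebra lifts to a subalgebra $\fs\subset\fn(\fl)$ with $\fs\cap\fl=0$. The projection $\pi:\fg\oplus\epsilon\,\fg\to\fg$ maps $\fs$ isomorphically onto $\fg_\ev$. Hence $\pi(\fl)$ is invariant under $\fg_\ev$.

If $\pi(\fl_\ev)$ were non-zero, it would be semisimple. Then $\fs\ltimes\fl_\ev$ would have a Levi subalgebra larger than that of $\fd_\ev$, which is impossible. So $\fl_\ev\subset\epsilon\,\fg_\ev$, and equality holds by dimension.

The real representation $\fg_\od$ of $\fg_\ev$ is irreducible. If $\pi(\fl_\od)$ were non-zero, it would be all of $\fg_\od$. Then $\fl$ would also contain $[\epsilon\,\fg_\ev,\fl_\od]=\epsilon\,\fg_\od$, and $\fl_\od$ would have dimension 64 instead of 32. Therefore $\fl=\epsilon\,\fg$. This completes the proof of part (II).

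\subsubsection{Comparison with earlier AdS algebras}

\begin{itemize}
\item {\bf The non-doubled superstring}

Take $\xi=1$ and $r=1$, and write a group element as $e^{\epsilon y}g$ with $y\in\fg$ and $g\in{\rm PSU}(2,2|4)$. The algebra has a dilatation with weights 0 on $\fg$ and 2 on $\epsilon\,\fg$. So the constant $B$ field found for flat space in \cite{HKS17} can be used in \eqref{currents}. For $X\in\fg$ it gives
\begin{equation}
\dd_X=\nabla_X,\qquad \dd_{\epsilon X}=\nabla_{\epsilon X}+J_X,\qquad
\tilde\dd_{\epsilon X}=\tilde\nabla_{\epsilon X} ,
\end{equation}
where $J_X$ is the supertrace of $X$ with the left-invariant current of $g$. Both $\nabla_{\epsilon X}$ and $\tilde\nabla_{\epsilon X}$ are linear in the momenta conjugate to $y$, and \eqref{constraints} sets these momenta to zero. On the constraint surface
\begin{equation}
\dd_{Xz^k}=\nabla_X+\frac k4J_X .
\end{equation}
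For $k=\pm1,\pm2$ these are the chiral combinations of the AdS$_5\times$S$^5$ superstring in \cite{HK}, up to the normalization of $J$.

\item {\bf The bosonic algebra with left-right mixing}

The Lorentz algebra of \cite{HKS17} contains generators $S_{ab'}$ which rotate $V$ into $V'$. By \eqref{nomix} it cannot be part of the Lorentz algebra of a nondegenerate doubled superalgebra.

There is also a purely bosonic obstruction. The algebra $\so(d,d+1)\oplus\so(d,d)$ is semisimple for $d\geq2$. A reduction to $d$ coordinates by first class constraints linear in the symmetry generators needs $\fl=\fl^\perp$. By section 5.3.1 its physical algebra is then solvable, and cannot contain $\so(2,d-1)$.

The total generators of \cite{HKS17} do close on an AdS algebra, but they do not preserve the first class constraints chosen there. The commutator of $\int\tilde P_a$ with $\tilde P_b-\tilde P_{b'}$ has a symmetric part proportional to $\tilde S_{(ab')}+r^2\tilde\Sigma_{(ab')}$, which is not among those constraints.

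\item {\bf Bosonic AdS space in any dimension}

The formulas \eqref{quot}--\eqref{table} also apply to $\fg=\fg_0\oplus\fg_2=\so(2,d-1)$, with the fermions omitted. At $\xi=1$ one obtains the usual cotangent double of this algebra. The constraints $\tilde P-\tilde P'=\tilde\Sigma=0$ are first class and complete, and the physical algebra is $\so(2,d-1)$.
\end{itemize}

\section{Summary}

We have determined all nondegenerate doubled type II superalgebras with a RR term and a completely reducible Lorentz algebra. The RR term forces the Lorentz algebra to be $\so(1,4)\oplus\so(5)$, acting on both sectors at once and without left-right mixing. The superalgebra is then $\fd(r,\xi)$. In particular there is no solution for the Lorentz algebras of AdS$_2\times$S$^2\times$T$^6$, AdS$_3\times$S$^3\times$T$^4$ or AdS$_4\times{\mathbb C}$P$^3$. A physical AdS algebra survives dimensional reduction only for $\xi=1$, where the constraints \eqref{constraints} leave $\psu$. This answers the supersymmetric problem posed in \cite{HKS17}, and shows how the bosonic algebra has to be changed.

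The classification does not cover Lorentz algebras which contain null rotations and fail to be completely reducible, such as that of the plane wave. It does not cover the case $\{D,D'\}=0$, or the enlarged local symmetries of \cite{Butter}. These cases, and the quantum affine algebra, remain open.

\end{document}
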